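\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\dd}{\partial D}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Perturbation of nondivergence harmonic measure]
{A Short Proof of the Perturbation Theorem for Nondivergence Harmonic Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL_0$ and $\cL_1$ be nondivergence form elliptic operators in a bounded
Lipschitz domain, whose coefficients have small mean oscillation and differ by
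a Carleson perturbation of arbitrary size. Rios proved that if the Dirichlet
problem for $\cL_0$ is solvable in some $L^p$, then the one for $\cL_1$ is
solvable in some $L^q$. We give a short proof based on the maximum principle.
The coefficients are changed in a bounded number of steps, each supported in
well separated Whitney balls, and at each step the relative entropy of the two
harmonic measures is bounded. No adjoint solutions, area functions, weighted
inequalities or boundary Harnack principle are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, and let
$\cL=\sum_{i,j}a^{ij}(x)\partial_{ij}$, where the matrix $A=(a^{ij})$ is
measurable and symmetric and
\begin{equation}\label{ellip}
\lambda|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2,\qquad x,\xi\in\R^n,
\end{equation}
with $0<\lambda\le\Lambda<\infty$. We write $A\in\bmo_\varrho$ if there is
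$\zeta>0$ such that every entry of $A$ has mean oscillation at most $\varrho$
on every ball of radius less than $\zeta$. When $\varrho$ is small, the problem
\begin{equation}\label{dirichlet}
\cL u=0\quad\text{in }D,\qquad u=g\quad\text{on }\dd
\end{equation}
has exactly one solution $u\in C(\overline D)\cap W^{2,n}_\loc(D)$ for each
$g\in C(\dd)$. Let $\sigma$ be surface measure and $\delta(x)=\dist(x,\dd)$.
Fix $\alpha,r^*>0$, and for $Q\in\dd$ put
\[
Nu(Q)=\sup\{|u(x)|:\ x\in D,\ |x-Q|\le(1+\alpha)\delta(x),\ |x-Q|<r^*\}.
\]
Condition $\cD_p$, $1<p<\infty$, is the estimate
\begin{equation}\label{Dp}
\|Nu\|_{L^p(\sigma)}\le C_p\|g\|_{L^p(\sigma)}\qquad\text{for all }g\in C(\dd).
\end{equation}

For two operators $\cL_0,\cL_1$ with matrices $A_0,A_1$, let
$\varepsilon=A_1-A_0$, let $|\varepsilon|$ be the largest modulus of its
entries, and let $\sa(x)$ be the essential supremum of $|\varepsilon|$ on
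$B_{\delta(x)/2}(x)$. We write $\triangle_r(Q)=B_r(Q)\cap\dd$ and
$T_r(Q)=B_r(Q)\cap D$. The subject of this note is the following theorem of
Rios.

\begin{thm}\label{main}
There is $\varrho_0=\varrho_0(n,\lambda,\Lambda)>0$ with the following property.
Let $A_0,A_1\in\bmo_{\varrho_0}$ satisfy \eqref{ellip}, and assume that
\begin{equation}\label{carl}
M=\sup_{Q\in\dd,\ r>0}\ \frac1{\sigma(\triangle_r(Q))}
\int_{T_r(Q)}\frac{\sa(x)^2}{\delta(x)}\,dx<\infty .
\end{equation}
If $\cL_0$ satisfies $\cD_p$ for some $p\in(1,\infty)$, then $\cL_1$ satisfies
$\cD_q$ for some $q\in(1,\infty)$.
\end{thm}

This is \cite[Theorem 1.1]{R1}, where $\varrho_0$ is allowed to depend on $D$
and $C_p$ as well, and where the denominator in \eqref{carl} is misprinted as
$\sigma(T_r(Q))$. Its model is the divergence form theorem of Fefferman, Kenig
and Pipher \cite{FKP}, which followed work of Dahlberg \cite{Da} and R.
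Fefferman \cite{Fe}. Rios adapts the argument of \cite{FKP}. To do so he uses
Bauman's normalized adjoint solutions and comparison principle \cite{Ba},
Escauriaza's theorem that positive adjoint solutions are Muckenhoupt weights
\cite{Es}, weighted $W^{2,p}$ estimates, and the area function and saw-tooth
estimates of \cite{EK}. The extension to drift terms \cite{R2}, and the theorem
of Dindo\v s and Wall \cite{DW} that $q=p$ is possible for small $M$, build on
this work. In divergence form there are later proofs by extrapolation of
Carleson measures \cite{HM} and by Carleson measure estimates for bounded
solutions \cite{CHMT,FP}. These still rest on the comparison of the Green
function with elliptic measure and on square function estimates.

Our proof needs none of these tools. From elliptic theory it takes only
Aleksandrov's maximum principle, the interior Harnack inequality, and the
unweighted interior $W^{2,n}$ estimate with the resulting solvability of the
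Dirichlet problem. Suppose that $A_0$ and $A_1$ differ by at most $a$ in a ball
$B$ and agree in $2B\setminus B$. Then the two harmonic measures of $2B$, seen
from a point of $B$, have ratio $1+O(a)$. Both have mass one, so their relative
entropy is $O(a^2)$. If the perturbation is supported in Whitney balls with
disjoint doubles, the maximum principle adds up these contributions
(Section~\ref{local}), and \eqref{carl} bounds the sum
(Section~\ref{special}). Every perturbation is a succession of boundedly many
such perturbations (Section~\ref{reduction}). At no point does $M$ have to be
small.

The passage from a ratio $1+O(a)$ to a cost $O(a^2)$ is the mechanism of
Kakutani's theorem on product measures \cite{Ka}, and the use of separated
pairs of balls recalls the discretization of Lyons and Sullivan \cite{LS}. We
have not found this approach to Carleson perturbations in the literature. The
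auxiliary steps have known antecedents. Linear interpolation between $A_0$ and
$A_1$ is used in \cite{R1}. Lemma~\ref{potential} is a form of the fact that
Carleson conditions pass from $\sigma$ to an $A_\infty$ measure (see for
instance \cite{FP}), and Lemma~\ref{criterion} is a version of the criterion of
Bennewitz and Lewis \cite{BL}. We prove both lemmas in full.

\begin{rem}
The smallness of the mean oscillation is used only through
Theorem~\ref{strong}; we do not remove it. Outside that theorem, the Lipschitz
assumption on $D$ enters only through \eqref{adr} and the exterior balls
described below it.
\end{rem}

\section{Preliminaries}\label{prelim}

Balls are open, $tB$ is the concentric dilate of $B$, and $\chi_E$ is the
indicator of $E$. The letters $C,c$ denote positive constants that depend on
$n,\lambda,\Lambda,D$ and $\zeta$. Since $D$ is bounded and Lipschitz,
\begin{equation}\label{adr}
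\sigma(\dd\cap B_r(x))\le Cr^{n-1},\qquad
\sigma(\triangle_r(Q))\ge cr^{n-1}\quad(r\le\diam D),
\end{equation}
and there is $\kappa>0$ such that every ball $B_r(Q)$, $Q\in\dd$, contains a
ball of radius $\kappa r$ disjoint from $\overline D$. By \eqref{adr}, the
maximal operator
\[
\cM f(Q)=\sup_{r>0}\ r^{1-n}\int_{\triangle_r(Q)}|f|\,d\sigma
\]
is of weak type $(1,1)$ and bounded on $L^t(\sigma)$ for $t>1$. The function
$\cM f$ is lower semicontinuous, and $|f|\le C\cM f$ when $f$ is continuous.

\subsection{A Priori Estimates and Solvability}
Solutions and subsolutions belong to $W^{2,n}_\loc$, and equations hold almost
everywhere. The next two theorems are all that we quote from elliptic theory.

\begin{thm}[{\cite[Theorem 9.1 and Corollary 9.25]{GT}}]\label{MP}
Let $A$ satisfy \eqref{ellip}.
\begin{enumerate}
\item[(i)] If $\Omega$ is bounded and open, $u\in C(\overline\Omega)$ and
$\cL u\ge f$ in $\Omega$, then
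$\sup_\Omega u\le\sup_{\partial\Omega}u+C\diam(\Omega)\|f\|_{L^n(\Omega)}$.
\item[(ii)] If $u\ge0$ and $\cL u=0$ in $2B$, then
$\sup_{\frac32B}u\le C\inf_{\frac32B}u$.
\end{enumerate}
\end{thm}

We call the case $f=0$ of (i) the maximum principle. By exhaustion, it remains
true when the boundary values are understood as upper limits.

\begin{thm}\label{strong}
There is $\varrho^*=\varrho^*(n,\lambda,\Lambda)>0$ such that the following
hold whenever $A\in\bmo_{\varrho^*}$ satisfies \eqref{ellip}.
\begin{enumerate}
\item[(i)] If $B$ has radius $r$, $2B\subset D$ and $u\in W^{2,n}_\loc(2B)$, then
\[
\|\nabla^2u\|_{L^n(B)}\le
C\Big(\|\cL u\|_{L^n(\frac32B)}+r^{-1}\sup_{\frac32B}|u|\Big).
\]
\item[(ii)] If $\Omega$ is $D$ or a ball in $D$, $f\in L^\infty(\Omega)$ and
$g\in C(\partial\Omega)$, there is a unique
$u\in C(\overline\Omega)\cap W^{2,n}_\loc(\Omega)$ with $\cL u=f$ in $\Omega$
and $u=g$ on $\partial\Omega$.
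\end{enumerate}
\end{thm}

Part (i) is the interior estimate of Chiarenza, Frasca and Longo \cite{CFL}. It
is stated there for VMO coefficients, but only the smallness of the oscillation
is needed. The whole space estimate under that assumption is contained in
\cite{Do}, and it localizes in the usual way. Part (ii) is the standard
consequence. One mollifies $A$, which preserves the hypotheses, and solves by
\cite[Theorem 9.30]{GT}. The solutions are equicontinuous in $\overline\Omega$
by \cite[\S\S9.8--9.9]{GT} and bounded in $W^{2,n}_\loc$ by (i), so a
subsequence converges to a solution. Uniqueness is the maximum principle.

We call $\cL$ \emph{admissible} if it satisfies the hypotheses of
Theorem~\ref{strong}. From now on all operators are admissible.

\subsection{Boundary Decay of the Harmonic Measure}
For $\Omega$ as in Theorem~\ref{strong}(ii), the harmonic measure of $\Omega$ at
$x$ is the probability measure on $\partial\Omega$ that represents the
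functional $g\mapsto u(x)$ when $f=0$. For $\Omega=D$ we denote it by $\omega^x$,
or by $\omega_k^x$ if the operator is $\cL_k$. If $E\subset\dd$ is open or
closed, then $x\mapsto\omega^x(E)$ is a bounded monotone limit of solutions, and
so is a solution by Theorem~\ref{strong}(i). We include the usual barrier proof
of the following fact.

\begin{lem}\label{decay}
For each $\tau\in(0,1)$ there is $R=R(\tau)\ge2$ with the following properties.
Let $x\in D$ and $B=B_{R\delta(x)}(x)$.
\begin{enumerate}
\item[(i)] If $w\in C(\overline D)$, $\cL w\ge0$ in $D\cap B$ and $w\le0$ on
$\dd\cap B$, then $w(x)\le\tau\sup_{D\cap B}w^+$.
\item[(ii)] $\omega^x(\dd\setminus B)\le\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q\in\dd$ and $B_{4r}(Q)\subset B$. Take
$B_{\kappa r}(z)\subset B_r(Q)\setminus\overline D$. For
$\gamma=n\Lambda/\lambda$, the function
\[
\phi(y)=\frac{|y-z|^{-\gamma}-(3r)^{-\gamma}}{(\kappa r)^{-\gamma}-(3r)^{-\gamma}}
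\]
satisfies $\cL\phi\ge0$ and $\phi\le1$ in $D$, vanishes on $\partial B_{3r}(z)$,
and is at least $c$ on $T_r(Q)$. The maximum principle in $D\cap B_{3r}(z)$ gives
$w\le(1-\phi)\sup_{T_{4r}(Q)}w^+$ there. Hence
$\sup_{T_r(Q)}w^+\le(1-c)\sup_{T_{4r}(Q)}w^+$. Iterating this from
$r=2\delta(x)$, with $Q$ nearest to $x$, proves (i) for all large $R$. Apply (i)
to a solution whose data $0\le g\le1$ vanish in $B$ and equal $1$ outside $2B$.
This gives (ii) after doubling $R$.
\end{proof}

We fix $R_0=R(1/2)$ and put $\triangle(x)=\dd\cap B_{R_0\delta(x)}(x)$, so that
\begin{equation}\label{half}
\omega^x(\triangle(x))\ge\tfrac12,\qquad x\in D.
\end{equation}

\subsection{Whitney Balls}
By Vitali's covering lemma, $D$ is the union of countably many balls
$B_j=B_{r_j}(x_j)$, with $r_j=\delta(x_j)/8$, such that the balls $\frac15B_j$
are disjoint. On $\overline{2B_j}$ we have $6r_j\le\delta\le10r_j$. Comparing
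volumes, we see that a compact subset of $D$ meets only finitely many
$\overline{B_j}$, and that each $2B_j$ meets fewer than $\ell=\ell(n)$ of the
other balls $2B_i$. Assigning the indices one at a time, we can therefore
partition them into classes $J_1,\dots,J_\ell$ so that
\begin{equation}\label{classes}
\text{for each $l$, the balls $2B_j$, $j\in J_l$, are pairwise disjoint.}
\end{equation}
Given $\cL_0$ and $\cL_1$, let $\sa_j$ be the essential supremum of
$|\varepsilon|$ on $B_j$. If $x\in B_j$, then $B_j\subset B_{\delta(x)/2}(x)$,
and so $\sa_j\le\sa(x)$. Integrating over the disjoint balls $\frac15B_j$, we
obtain from \eqref{carl} that
\begin{equation}\label{packing}
\sum_{j:\ B_j\subset B_r(x)}\sa_j^2\,r_j^{n-1}\le CMr^{n-1},
\qquad x\in D,\ r\ge\delta(x).
\end{equation}
Finally, let $h_j\ge0$ be the solution of
\[
\cL_0h_j=-r_j^{-2}\chi_{2B_j}\quad\text{in }D,\qquad h_j=0\quad\text{on }\dd .
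\]

\section{The main local estimate}\label{local}

\begin{defn}
The operator $\cL_1$ is a \emph{separated perturbation} of $\cL_0$ if there is a
set of indices $J$ such that the balls $2B_j$, $j\in J$, are pairwise disjoint
and $A_1=A_0$ almost everywhere in $D\setminus\bigcup_{j\in J}B_j$.
\end{defn}

The next theorem is a bound, written in dual form, for the relative entropy of
$\omega_0^x$ with respect to $\omega_1^x$. It uses neither $\cD_p$ nor
\eqref{carl}.

\begin{thm}\label{entropy}
Let $\cL_1$ be a separated perturbation of $\cL_0$. For every strictly positive
$g\in C(\dd)$ and every $x\in D$,
\[
\int\log g\,d\omega_0^x\le\log\int g\,d\omega_1^x+C\sum_{j\in J}\sa_j^2\,h_j(x).
\]
\end{thm}

It will follow from the corresponding estimate for one ball.

\begin{lem}\label{oneball}
In the setting of Theorem~\ref{entropy}, let $j\in J$ and $y\in\overline{B_j}$,
and let $\nu_0$ be the $\cL_0$-harmonic measure of $2B_j$ at $y$. If $u>0$ and
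$\cL_1u=0$ in $D$, then
\[
\int\log u\,d\nu_0\le\log u(y)+C_1\sa_j^2,
\]
where $C_1$ depends only on $n,\lambda,\Lambda,D$ and $\zeta$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{entropy}]
We may remove from $J$ the indices with $\sa_j=0$. Put
\[
u(x)=\int g\,d\omega_1^x,\qquad v(x)=\int\log g\,d\omega_0^x,\qquad w=v-\log u .
\]
Then $w\in C(\overline D)\cap W^{2,n}_\loc(D)$ and $w=0$ on $\dd$. Outside
$\bigcup_{j\in J}B_j$ we have $\cL_0u=0$, and therefore
$\cL_0w=u^{-2}A_0\nabla u\cdot\nabla u\ge0$.

Fix $t>0$. The set $\{w\ge t\}$ is compact in $D$, so the set $I$ of those
$j\in J$ for which $\overline{B_j}$ meets it is finite. Let $K=n\Lambda C_1$ and
\[
\Theta=w-K\sum_{i\in I}\sa_i^2h_i .
\]
It suffices to prove that $\Theta\le t$, since we may then let $t\to0$.

Suppose that $\max\Theta>t$. The open set
$\{\Theta>t\}\setminus\bigcup_{i\in I}\overline{B_i}$ meets no $B_j$ with
$j\in J$, so $\cL_0\Theta\ge0$ there. By the maximum principle, $\Theta$ attains
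its maximum at a point $y\in\overline{B_j}$ for some $j\in I$. Let $\nu_0$ be as
in Lemma~\ref{oneball}. Since $v$ is an $\cL_0$-solution and each $h_i$ is a
supersolution,
\[
\int v\,d\nu_0=v(y),\qquad\int h_i\,d\nu_0\le h_i(y).
\]
For $i=j$ there is a gain. The function $h_j(z)+|z-x_j|^2/(2n\Lambda r_j^2)$ is
a supersolution in $2B_j$, and hence
\[
\int h_j\,d\nu_0\le h_j(y)-\frac3{2n\Lambda}.
\]
Together with Lemma~\ref{oneball}, these estimates give
\[
\int\Theta\,d\nu_0\ge\Theta(y)+\Big(\frac{3K}{2n\Lambda}-C_1\Big)\sa_j^2>\max\Theta,
\]
which is impossible because $\nu_0$ is a probability measure.
\end{proof}

\subsection{Proof of Lemma~\ref{oneball}}
Let $\nu_1$ be the $\cL_1$-harmonic measure of $2B_j$ at $y$. Given a continuous
$\phi\ge0$ on $\partial(2B_j)$, let $u_k$ solve $\cL_ku_k=0$ in $2B_j$ with
boundary values $\phi$, for $k=0,1$. Then
$\cL_0(u_0-u_1)=(\cL_1-\cL_0)u_1$, and the right side vanishes in
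$2B_j\setminus B_j$. Theorem~\ref{MP}(i), Theorem~\ref{strong}(i) and
Theorem~\ref{MP}(ii) give, in this order,
\[
|u_0(y)-u_1(y)|\le Cr_j\sa_j\|\nabla^2u_1\|_{L^n(B_j)}
\le C\sa_j\sup_{\frac32B_j}u_1\le C\sa_j\,u_1(y).
\]
As $\phi\ge0$ is arbitrary, this means that $d\nu_0=\psi\,d\nu_1$ with
$\psi\ge0$ and $|\psi-1|\le C\sa_j$.

Let $f=u/u(y)$, so that $\int f\,d\nu_1=\int\psi\,d\nu_1=1$. Applying
$\log t\le t-1$ to $f/\psi$ and to $\psi$, we get
\[
\psi\log f\le(f-\psi)+\psi(\psi-1),
\]
which also holds where $\psi=0$. Integration with respect to $\nu_1$ yields
\[
\int\log u\,d\nu_0-\log u(y)\le\int\psi(\psi-1)\,d\nu_1
=\int(\psi-1)^2\,d\nu_1\le C_1\sa_j^2 .
\]
This proves the lemma.\qed

\section{Proof of Theorem~\ref{main}}\label{reduction}

The theorem reduces to the following case, which is proved in
Section~\ref{special}.

\begin{thm}\label{separated}
Let $\cL_0,\cL_1$ be admissible, and let $\cL_1$ be a separated perturbation of
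$\cL_0$ satisfying \eqref{carl}. If $\cL_0$ satisfies $\cD_p$ for some
$p\in(1,\infty)$, then $\cL_1$ satisfies $\cD_q$ for some $q\in(1,\infty)$.
\end{thm}

Take $\varrho_0=\varrho^*/2$ and an integer $K\ge2\Lambda/\varrho_0$. With the
classes in \eqref{classes}, let $U_l$ be the union of the balls $B_j$ with
$j\in J_1\cup\dots\cup J_l$. Thus $U_0=\emptyset$ and $U_\ell=D$. Define
\[
A_{i,l}=A_0+\frac{i+\chi_{U_l}}K\,\varepsilon,\qquad0\le i<K,\quad0\le l\le\ell .
\]
At each point $A_{i,l}$ is a convex combination of $A_0$ and $A_1$, so it
satisfies \eqref{ellip}. Its entries differ by at most $\Lambda/K$ from those of
$(1-\frac iK)A_0+\frac iKA_1\in\bmo_{\varrho_0}$. Their mean oscillation on small
balls is therefore at most $\varrho_0+2\Lambda/K\le\varrho^*$, and all the
corresponding operators are admissible.

The difference $A_{i,l}-A_{i,l-1}=K^{-1}\chi_{U_l\setminus U_{l-1}}\varepsilon$
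vanishes outside the balls of the class $J_l$, and it is bounded pointwise by
$|\varepsilon|$. So it is a separated perturbation satisfying \eqref{carl}. In
$D$ we have
\[
A_{0,0}=A_0,\qquad A_{i,\ell}=A_{i+1,0},\qquad A_{K-1,\ell}=A_1 .
\]
Theorem~\ref{main} follows by applying Theorem~\ref{separated} $K\ell$ times.\qed

\section{Proof of Theorem~\ref{separated}}\label{special}

In this section constants may also depend on $p$, $C_p$, $\alpha$ and $r^*$. We
use $\cD_p$ only through the estimate
\begin{equation}\label{point}
\int f\,d\omega_0^x\le C\delta(x)^{-(n-1)/p}\|f\|_{L^p(\sigma)},
\qquad x\in D,\quad f\ge0\text{ Borel}.
\end{equation}
To see this, let $f$ be continuous and let $u$ be the $\cL_0$-solution with data
$f$. If $\delta(x)<r^*/2$, then $Nu\ge u(x)$ on the surface ball of radius
$\min(\alpha,1)\delta(x)$ about a boundary point nearest to $x$. So
\eqref{point} follows from \eqref{Dp} and \eqref{adr}. The maximum principle in
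$\{\delta>r^*/4\}$ covers the remaining $x$. By the Riesz representation
theorem, $\omega_0^x$ then has a density in $L^{p/(p-1)}(\sigma)$ with the
corresponding bound, which gives \eqref{point} for Borel $f$.

We need two lemmas. The first bounds the error term in Theorem~\ref{entropy},
and the second converts a lower bound for harmonic measure into $\cD_q$.

\begin{lem}\label{potential}
If \eqref{packing} and \eqref{point} hold, then $\sum_j\sa_j^2h_j\le CM$ in $D$.
\end{lem}

\begin{lem}\label{criterion}
Let $\cL$ be admissible. Suppose that there are $\eta,c_0\in(0,1)$ such that,
for all $x\in D$ and all closed $F\subset\dd$,
\begin{equation}\label{ample}
\sigma(\triangle(x)\setminus F)\le\eta\,\delta(x)^{n-1}
\quad\Longrightarrow\quad\omega^x(F)\ge c_0 .
\end{equation}
Then $\cL$ satisfies $\cD_q$ for all sufficiently large $q<\infty$.
\end{lem}

Assuming these, we verify \eqref{ample} for $\cL_1$. Choose $\eta$ so small
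that, by \eqref{point}, the left side of \eqref{ample} implies
$\omega_0^x(\triangle(x)\setminus F)\le\frac14$. Then $\omega_0^x(F)\ge\frac14$
by \eqref{half}. For $t>0$, apply Theorem~\ref{entropy} to continuous functions
decreasing to $1+t\chi_F$. By Lemma~\ref{potential},
\[
\tfrac14\log(1+t)\le\log\big(1+t\,\omega_1^x(F)\big)+CM .
\]
If $t$ is chosen so that the left side equals $CM+1$, we get
$\omega_1^x(F)\ge1/t$. Thus \eqref{ample} holds with $c_0=1/t$, and
Theorem~\ref{separated} follows from Lemma~\ref{criterion}.

\subsection{Proof of Lemma~\ref{potential}}
Write $\triangle_j=\triangle(x_j)$. We first show that
\begin{equation}\label{hj}
h_j(x)\le C\omega_0^x(\triangle_j),\qquad x\in D .
\end{equation}
The maximum of $h_j$ is attained at some $y\in\overline{2B_j}$. The function
\[
w(z)=h_j(z)+\frac{|z-y|^2-R_0^2\delta(y)^2}{2n\lambda r_j^2}
\]
is an $\cL_0$-subsolution, and $w\le h_j$ in $B_{R_0\delta(y)}(y)$.
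Lemma~\ref{decay}(i) gives $h_j(y)-C\le\frac12h_j(y)$, so $h_j\le C$. By
\eqref{half} and Harnack's inequality, $\omega_0^x(\triangle_j)\ge c$ on
$\overline{2B_j}$. The maximum principle in $D\setminus\overline{2B_j}$ now gives
\eqref{hj}.

Let $\Phi$ be any finite partial sum of $\sum\sa_j^2h_j$, and let $x\in D$ be a
point where $\Phi$ is largest. Let $I$ consist of the indices in this sum for
which $2B_j$ meets $B_{R_0\delta(x)}(x)$. The remaining terms add up to a
solution in $D\cap B_{R_0\delta(x)}(x)$ that vanishes on $\dd$ and is bounded by
$\Phi(x)$. By Lemma~\ref{decay}(i) they contribute at most $\frac12\Phi(x)$ at
$x$. Hence, by \eqref{hj} and \eqref{point},
\begin{equation}\label{Phi}
\Phi(x)\le2\sum_{j\in I}\sa_j^2h_j(x)\le C\delta(x)^{-(n-1)/p}\|f\|_{L^p(\sigma)},
\qquad f=\sum_{j\in I}\sa_j^2\chi_{\triangle_j}.
\end{equation}
For $j\in I$ we have $6r_j\le(1+R_0)\delta(x)$, so $B_j$ and $\triangle_j$ lie in
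$B_{C\delta(x)}(x)$.

It remains to estimate $f$, which we do by the familiar computation of moments.
For $m=\lceil p\rceil$,
\[
\int f^m\,d\sigma\le C\,m!\sum\sa_{j_1}^2\cdots\sa_{j_m}^2\,r_{j_m}^{n-1},
\]
where the sum is over $j_1,\dots,j_m\in I$ with $r_{j_1}\ge\dots\ge r_{j_m}$ and
$\triangle_{j_1}\cap\dots\cap\triangle_{j_m}\ne\emptyset$. These conditions place
$B_{j_i}$ in $17R_0B_{j_{i-1}}$. By \eqref{packing}, the sum of
$\sa_{j_i}^2r_{j_i}^{n-1}$ over $j_i$ is therefore at most
$CMr_{j_{i-1}}^{n-1}$. Summing successively in $j_m,\dots,j_2$, and then in $j_1$
by \eqref{packing} again, we obtain $\int f^m\,d\sigma\le CM^m\delta(x)^{n-1}$.
Since $f$ is supported in $B_{C\delta(x)}(x)$, H\"older's inequality gives
$\|f\|_{L^p(\sigma)}\le CM\delta(x)^{(n-1)/p}$. By \eqref{Phi}, $\Phi\le CM$.\qed

\subsection{Proof of Lemma~\ref{criterion}}
We may assume that $g\ge0$ and $g\not\equiv0$. Let $u$ solve \eqref{dirichlet}.
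For an exponent $s\ge1$ to be chosen at the end, put
\[
g^*(y)=\Big(\sup_{r\ge\delta(y)}r^{1-n}\int_{\dd\cap B_r(y)}g^s\,d\sigma\Big)^{1/s},
\qquad S=\sup_D\frac u{g^*}.
\]
Taking $r=2\diam D$ shows that $g^*$ has a positive lower bound, so $S<\infty$.
For any $R>0$ and $Q\in\dd$, inclusion of balls gives
\begin{equation}\label{cone}
g^*(y)^s\le(1+R)^{n-1}\cM(g^s)(Q)\qquad\text{if }|y-Q|\le R\delta(y).
\end{equation}
We shall bound $S$ independently of $g$. Then $Nu\le C\cM(g^s)^{1/s}$ by
\eqref{cone}, and $\cD_q$ follows for every $q>s$.

Fix $x\in D$, and normalize $g$ so that $g^*(x)=1$; this does not change $S$.
For $K\ge(1+R_0)^{n-1}$ consider the closed set
\[
F=\{Q\in\dd:\ \cM(g^s)(Q)\le K\}.
\]
If $Q\in\triangle(x)$ and $r\ge\delta(x)$, then
$r^{1-n}\int_{\triangle_r(Q)}g^s\,d\sigma\le(1+R_0)^{n-1}$. Thus on
$\triangle(x)\setminus F$ we have $\cM f>K$, where $f$ is the restriction of
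$g^s$ to $B_{(1+R_0)\delta(x)}(x)$. The weak type inequality gives
$\sigma(\triangle(x)\setminus F)\le CK^{-1}\delta(x)^{n-1}$. We fix $K$,
independent of $s$, $x$ and $g$, so that $CK^{-1}\le\eta$. By \eqref{ample},
$\omega^x(F)\ge c_0$.

Let $R=R(c_0/2)$ be given by Lemma~\ref{decay}, and let
\[
\Omega=\{y\in D:\ \dist(y,F)<R\delta(y)\}.
\]
By Lemma~\ref{decay}(ii), $\omega^y(F)\le c_0/2$ on $D\setminus\Omega$. In
particular $x\in\Omega$. Also $\partial\Omega\cap\dd\subset F$. By \eqref{cone}
and the bound $g^s\le C\cM(g^s)$, there is $K_1$, independent of $s$, $x$ and
$g$, such that
\[
u\le Sg^*\le SK_1^{1/s}\quad\text{on }\partial\Omega\cap D,\qquad
g\le K_1^{1/s}\quad\text{on }F .
\]
It follows that the solution
\[
u(y)-K_1^{1/s}\Big(1+S\,\frac{1-\omega^y(F)}{1-c_0/2}\Big)
\]
has nonpositive upper limit at every point of $\partial\Omega$. By the maximum
principle it is nonpositive at $x$, so
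\[
\frac{u(x)}{g^*(x)}\le K_1^{1/s}(1+\theta S),\qquad
\theta=\frac{1-c_0}{1-c_0/2}<1 .
\]
Taking the supremum over $x$, we get $S\le K_1^{1/s}(1+\theta S)$. Now choose $s$
so large that $\theta K_1^{1/s}<1$. Since $S$ is finite,
$S\le K_1^{1/s}/(1-\theta K_1^{1/s})$. This proves the lemma, and with it
Theorems~\ref{separated} and~\ref{main}.\qed

\begin{thebibliography}{CHMT}

\bibitem[Ba]{Ba} P. Bauman, \emph{Positive solutions of elliptic equations in
nondivergence form and their adjoints}, Ark. Mat. \textbf{22} (1984), 153--173.

\bibitem[BL]{BL} B. Bennewitz and J. L. Lewis, \emph{On weak reverse H\"older
inequalities for nondoubling harmonic measures}, Complex Var. Theory Appl.
\textbf{49} (2004), 571--582.

\bibitem[CHMT]{CHMT} J. Cavero, S. Hofmann, J. M. Martell and T. Toro,
\emph{Perturbations of elliptic operators in 1-sided chord-arc domains. Part II:
Non-symmetric operators and Carleson measure estimates}, Trans. Amer. Math. Soc.
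\textbf{373} (2020), 7901--7935.

\bibitem[CFL]{CFL} F. Chiarenza, M. Frasca and P. Longo, \emph{Interior
$W^{2,p}$ estimates for non divergence elliptic equations with discontinuous
coefficients}, Ricerche Mat. \textbf{40} (1991), 149--168.

\bibitem[Da]{Da} B. E. J. Dahlberg, \emph{On the absolute continuity of elliptic
measures}, Amer. J. Math. \textbf{108} (1986), 1119--1138.

\bibitem[DW]{DW} M. Dindo\v s and T. Wall, \emph{The $L^p$ Dirichlet problem for
second-order, non-divergence form operators: solvability and perturbation
results}, J. Funct. Anal. \textbf{261} (2011); arXiv:1101.5389.

\bibitem[Do]{Do} H. Dong, \emph{Solvability of second-order equations with
hierarchically partially BMO coefficients}, Trans. Amer. Math. Soc. \textbf{364}
(2012), 493--517.

\bibitem[Es]{Es} L. Escauriaza, \emph{Weak type-$(1,1)$ inequalities and
regularity properties of adjoint and normalized adjoint solutions to linear
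nondivergence form operators with VMO coefficients}, Duke Math. J. \textbf{74}
(1994).

\bibitem[EK]{EK} L. Escauriaza and C. E. Kenig, \emph{Area integral estimates
for solutions and normalized adjoint solutions to nondivergence form elliptic
equations}, Ark. Mat. \textbf{31} (1993), 275--296.

\bibitem[Fe]{Fe} R. Fefferman, \emph{A criterion for the absolute continuity of
the harmonic measure associated with an elliptic operator}, J. Amer. Math. Soc.
\textbf{2} (1989), 127--135.

\bibitem[FKP]{FKP} R. Fefferman, C. E. Kenig and J. Pipher, \emph{The theory of
weights and the Dirichlet problem for elliptic equations}, Ann. of Math. (2)
\textbf{134} (1991), 65--124.

\bibitem[FP]{FP} J. Feneuil and B. Poggi, \emph{Generalized Carleson
perturbations of elliptic operators and applications}, Trans. Amer. Math. Soc.
\textbf{375} (2022); arXiv:2011.06574.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
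Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[HM]{HM} S. Hofmann and J. M. Martell, \emph{$A_\infty$ estimates via
extrapolation of Carleson measures and applications to divergence form elliptic
operators}, Trans. Amer. Math. Soc. \textbf{364} (2012), 65--101.

\bibitem[Ka]{Ka} S. Kakutani, \emph{On equivalence of infinite product
measures}, Ann. of Math. (2) \textbf{49} (1948), 214--224.

\bibitem[LS]{LS} T. Lyons and D. Sullivan, \emph{Function theory, random paths
and covering spaces}, J. Differential Geom. \textbf{19} (1984), 299--323.

\bibitem[R1]{R1} C. Rios, \emph{The $L^p$ Dirichlet problem and nondivergence
harmonic measure}, Trans. Amer. Math. Soc. \textbf{355} (2003), 665--687;
arXiv:math/0204055.

\bibitem[R2]{R2} C. Rios, \emph{The Dirichlet problem for elliptic equations in
divergence and nondivergence form with singular drift term}, arXiv:math/0510393.

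\end{thebibliography}

\end{document}
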